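\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\title[Lipschitz stability without a priori smoothness]{Lipschitz Stability of Coupled-Physics Inverse Problems without a priori smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a conductivity $\sigma$ from finitely many internal functionals $\sigma|\nabla u|^p$, $p>0$, where $\nabla\cdot\sigma\nabla u=0$ in a bounded domain of $\R^n$, $n\ge2$, and the boundary values of $u$ are prescribed. We prove that this non-linear problem is globally Lipschitz stable in $L^2$, with no loss of derivatives. The true conductivity may have jumps; we assume that it and the gradients of its solutions are piecewise continuous, and that these gradients span $\R^n$. The conductivity it is compared with is an arbitrary measurable function between two positive constants. The proof replaces linearization by a new geometric rigidity estimate, in which both orientations are allowed.
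\end{abstract}

\maketitle

\section{Introduction}

Electrical impedance tomography and optical tomography distinguish tissues well, but their resolution is poor, because boundary measurements depend very weakly on the fine structure of the medium. Coupled-physics, or hybrid, methods let a second kind of wave, with good resolution, interact with the first one; see the survey \cite{Bal-survey}. The reconstruction then has two steps. The first produces a function defined inside the body. The second, which is our subject, recovers the conductivity $\sigma$ from that function. If $u$ is the electric potential, the function is $\sigma|\nabla u|^p$, with $p=1$ in current density impedance imaging \cite{NTT} and $p=2$ in ultrasound modulated, or acousto-electric, tomography \cite{ABCTF}.

These methods are attractive because the second step is expected to be well posed. The known estimates confirm this for smooth conductivities. But the conductivity jumps across the boundaries of organs, noise is not differentiable, and a conductivity that fits the data need not be smooth or close to the true one. It may, for instance, oscillate on a very small scale. For boundary measurements such oscillations destroy all stability in $L^2$, see \cite{FKR}. It is therefore natural to ask whether, with internal measurements, a small misfit in $L^2$ forces a small error in $L^2$ when only pointwise bounds on the conductivity are imposed.

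In this paper we show that it does, at the optimal Lipschitz rate, for every $p>0$ and in every dimension. The true conductivity is piecewise regular and satisfies the usual rank condition. The competing one is only measurable, and nothing is assumed about its solutions. We use Dirichlet data and the internal functionals, and no other information on the boundary.

The linearized problem is well understood. Kuchment and Steinhauer \cite{KS} showed that it is elliptic when there are enough measurements, which gives estimates without loss of derivatives up to a finite dimensional kernel. Bal \cite{Bal-redundant} treated it as an overdetermined elliptic system, and obtained local non-linear results in Sobolev algebras. Montalto and Stefanov \cite{MS} considered one measurement without critical points and $0<p\le1$. Using the method of \cite{SU}, they proved a H\"older estimate with any exponent $\theta<1$, for conductivities which are close in $C^2$ and bounded in a space $H^s$ with $s$ depending on $\theta$. Further results for one measurement are in \cite{LM} for $p=1$ and in \cite{Bal-Cauchy} for $p=2$. Linearization does not seem able to reach the estimate we want, since its remainder is not small relative to the $L^2$ norm of the perturbation.

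The closest earlier results use several measurements and explicit reconstruction formulas. Capdeboscq, Fehrenbach, de Gournay and Kavian \cite{CFGK} treated $p=2$ in the plane. Bal, Bonnetier, Monard and Triki \cite{BBMT} proved a global Lipschitz estimate in $W^{1,\infty}$ for $n=2,3$, and Monard and Bal \cite{MB} extended it to all dimensions and to other powers of $\sigma$. In these estimates both sets of data are Lipschitz continuous, both satisfy a determinant condition, and the misfit of their first derivatives is measured. The formulas differentiate the data, so they do not apply in our setting.

Our approach is based on the geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM} and on its conformal version, due to Faraco and Zhong \cite{FZ}. The data determine the gradients of the solutions up to a scalar factor and an orthogonal matrix, both depending on the point. The estimates of \cite{FJM,FZ} fail if that matrix can change orientation. The data do not see orientation, and for $n\ge3$ the Jacobian of $n$ solutions can change sign \cite{BMN}. The main new point is that conservation of current prevents changes of orientation, outside a set whose measure is bounded by the square of the misfit.

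\subsection{Main results}

Fix $n\ge2$ and $p>0$. For a vector valued function $V$, we denote by $DV$ the matrix whose rows are the gradients of its components. We call $Z=(DV,Y)$ an \emph{admissible pair} on an open set $P\subset\R^n$ if $V\in H^1(P;\R^n)$ and $Y\in L^2(P;\R^{n\times n})$ has divergence free rows. The model is $n$ electric fields and the corresponding currents. For $\mu>1$ let
\[
K=\big\{(t^{-1/p}R,\;t^{1-1/p}R):\ \mu^{-1}\le t\le\mu,\ R\in O(n)\big\}.
\]
Recall that a bounded domain $P$ is \emph{$L$-John} if each of its points can be joined to a fixed point of $P$ by a curve $\gamma$, parametrized by arc length, with $\dist(\gamma(s),\partial P)\ge s/L$. Bounded Lipschitz domains have this property. Our main tool is the following.

\begin{theorem}[Rigidity]\label{thm:rigidity}
There is $C=C(n,p,\mu,L)$ such that for every admissible pair $Z$ on an $L$-John domain $P$ there is a constant $k\in K$ with
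\[
\|Z-k\|_{L^2(P)}\le C\|\dist(Z,K)\|_{L^2(P)}.
\]
\end{theorem}

Now let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary, let $M>1$, and set
\[
\A=\{\sigma\in L^\infty(\Omega):\ M^{-1}\le\sigma\le M\}.
\]
Fix $f=(f_1,\dots,f_m)\in H^{1/2}(\bo;\R^m)$. For $\sigma\in\A$, let $U=(u_1,\dots,u_m)$ be the $H^1$ solution of
\begin{equation}\label{eq:bvp}
\nabla\cdot\sigma\nabla u_i=0\quad\text{in }\Omega,\qquad u_i|_{\bo}=f_i.
\end{equation}
As usual, we apply the voltages $f_i$ and $f_i+f_j$. That is, with $e_i$ the standard basis of $\R^m$, we measure
\[
F_a(\sigma)=\sigma|\nabla(a\cdot U)|^p,\qquad a\in\mathcal I=\{e_i\}\cup\{e_i+e_j:\ i<j\}.
\]
We write $F=(F_a)_{a\in\mathcal I}$ and $G=(F_a^{1/p})_{a\in\mathcal I}$. The two carry the same information, and $G(\sigma)$ always belongs to $L^2(\Omega)$.

Let $\sigma_0\in\A$ have solution $U_0$. A union $\Omega_*=\Omega_1\cup\dots\cup\Omega_N$ of disjoint Lipschitz domains contained in $\Omega$ is a \emph{regular region} for $(\sigma_0,f)$ if:
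\begin{itemize}
\item[(a)] $\sigma_0$ and $DU_0$ extend continuously from each $\Omega_j$ to $\overline\Omega_j$, and the extension of $DU_0$ has rank $n$ at every point;
\item[(b)] each point of $\bo$ has a neighborhood whose intersection with $\Omega$ lies in one $\Omega_j$;
\item[(c)] any two of the $\Omega_j$ are joined by a chain in which consecutive domains are adjacent.
\end{itemize}
Here $\Omega_i$ and $\Omega_j$ are \emph{adjacent at $x$} if some ball in $\Omega$ centered at $x$ is divided by a Lipschitz graph through $x$ into a part contained in $\Omega_i$ and a part contained in $\Omega_j$. The main case is $|\Omega\setminus\Omega_*|=0$.

\begin{theorem}[Global Lipschitz stability]\label{thm:main}
Let $\Omega_*$ be a regular region for $(\sigma_0,f)$. There is $C>0$ such that for every $\sigma\in\A$
\begin{equation}\label{eq:main}
\|\sigma-\sigma_0\|_{L^2(\Omega_*)}+\|DU-DU_0\|_{L^2(\Omega_*)}\le C\|G(\sigma)-G(\sigma_0)\|_{L^2(\Omega_*)}.
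\end{equation}
If $1\le p\le2$, the same estimate holds with $F$ in place of $G$. If $|\Omega\setminus\Omega_*|=0$, then
\begin{equation}\label{eq:twosided}
C^{-1}\|\sigma-\sigma_0\|_{L^2(\Omega)}\le\|G(\sigma)-G(\sigma_0)\|_{L^2(\Omega)}\le C\|\sigma-\sigma_0\|_{L^2(\Omega)}.
\end{equation}
The constant depends only on $n,m,p,M$, the domains, upper and lower bounds for the singular values of $DU_0$ in $\Omega_*$, and the moduli of continuity in \textup{(a)}.
\end{theorem}

By \eqref{eq:twosided}, the estimate is optimal. When $\sigma_0$ is itself only measurable we obtain no rate, but oscillations are still excluded, and uniqueness implies stability.

\begin{theorem}[Measurable reference conductivity]\label{thm:compact}
Let $\sigma_0\in\A$ be such that $DU_0$ has rank $n$ almost everywhere. If $\sigma_l\in\A$ and $G(\sigma_l)\to G(\sigma_0)$ in $L^2(\Omega)$, then $(\sigma_l)$ is relatively compact in $L^2(\Omega)$, and each of its limit points has the same data as $\sigma_0$.
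\end{theorem}

\begin{remark}
The rank condition can be read from the data, which determine $\sigma_0^{2/p}DU_0DU_0^T$ by polarization. If $\sigma_0$ is piecewise Lipschitz with smooth interfaces, finitely many voltages give a regular region of full measure, see Appendix~\ref{app}. If $n=2$, $\bo$ is a curve of positive curvature and $f(x)=x$, then $\Omega$ is a regular region for every H\"older continuous $\sigma_0$, by \cite{AN}. Outside $\Omega_*$ we use no data and no regularity of $\sigma_0$. One may therefore cut out neighborhoods of edges of inclusions, or of points where the rank drops.
\end{remark}

\begin{remark}
Let $1\le p\le2$ and suppose that the measured data $F^\delta$ satisfy $\|F^\delta-F(\sigma_0)\|_{L^2}\le\delta$. Then every $\sigma\in\A$ with $\|F(\sigma)-F^\delta\|_{L^2}\le2\delta$ satisfies $\|\sigma-\sigma_0\|_{L^2(\Omega_*)}\le3C\delta$. Thus least squares fitting with only pointwise constraints has an error linear in the noise, with no regularization.
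\end{remark}

\begin{remark}
It is essential that $\sigma$ be scalar. If $U$ is a volume preserving diffeomorphism of $\Omega$, equal to the identity near $\bo$, then its components solve \eqref{eq:bvp} for the tensor $\sigma=(DU^TDU)^{-1}$, and $\sigma\nabla u_i\cdot\nabla u_j=\delta_{ij}$, exactly as for $\sigma=1$.
\end{remark}

\section{Rigidity}\label{sec:rigidity}

In this section constants depend only on $n,p,\mu$, unless stated otherwise, and $B_r=B(0,r)$. Suppose first that an admissible pair takes values in $K$ and that $\det DV>0$. Then $V$ is conformal. The fields $Y$ and $\cof DV$ are both divergence free, and their ratio is $t^{(n+p-2)/p}$. This forces $t$ to be constant, and then $V$ is affine. The difficulty is to obtain the sign of $\det DV$.

\begin{example}
The fold $V(x)=(|x_1|,x_2,\dots,x_n)$ has $DV\in O(n)$, so there is no rigidity for the gradient alone. The pair $(DV,DV)$ takes values in $K$, but it is not admissible, because the first row of $DV$ is not divergence free.
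\end{example}

We first show that folds are impossible in a larger class, which contains all weak limits of pairs approaching $K$. We use the theorem of \v Cernavski\u\i\ and V\"ais\"al\"a \cite{Cer,Vai}: a continuous, open and discrete map from a domain of $\R^n$ to $\R^n$ is either sense preserving or sense reversing, that is, its local topological index is everywhere positive or everywhere negative. Discrete means that the preimage of each point consists of isolated points.

\begin{proposition}\label{prop:sign}
Let $B$ be a ball, let $V:B\to\R^n$ be Lipschitz, and let $Y\in L^\infty(B;\R^{n\times n})$ have divergence free rows. Suppose that
\begin{equation}\label{eq:scalar}
Y\,DV^T=hI,\qquad h\ge c>0\quad\text{a.e.}
\end{equation}
Then $\det DV>0$ a.e.\ or $\det DV<0$ a.e.
\end{proposition}

\begin{proof}
By \eqref{eq:scalar}, $\det DV\ne0$ a.e. For a bounded measurable $\psi$ with compact support in $B$, put
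\[
N_\psi(y)=\sum_{x\in V^{-1}(y)}\frac{\psi(x)h(x)}{|\det DV(x)|}.
\]
By the area formula, $N_\psi\in L^1(\R^n)$ and
\[
\int\phi N_\psi\,\d y=\int_B\phi(V)\psi h\,\d x
\]
for all bounded Borel $\phi$. The function $N_\psi$ is monotone in $\psi$ and vanishes outside the compact set $V(\supp\psi)$.

Let $\psi\in C_0^\infty(B)$, let $\phi\in C_0^\infty(\R^n)$, and let $Y_i$ be the $i$-th row of $Y$. By \eqref{eq:scalar}, $Y_i\cdot\nabla(\phi(V))=h\,(\partial_i\phi)(V)$. Hence
\[
0=\int_B Y_i\cdot\nabla\big(\psi\,\phi(V)\big)\,\d x
=\int(\partial_i\phi) N_\psi\,\d y+\int\phi\, N_{h^{-1}Y_i\cdot\nabla\psi}\,\d y.
\]
Thus $\partial_iN_\psi=N_{h^{-1}Y_i\cdot\nabla\psi}$. If $0\le\psi'\in C_0^\infty(B)$ equals $1$ on $\supp\psi$, it follows that $|\nabla N_\psi|$ is bounded by a constant multiple of $N_{\psi'}$. So if $N_\psi\in L^q$ for all $\psi\in C_0^\infty(B)$, then $N_\psi\in W^{1,q}$ for all such $\psi$. Starting from $q=1$ and using the Sobolev embedding finitely many times, we find that each $N_\psi$ has a continuous representative, which we use from now on.

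Let $0\le\psi\in C_0^\infty(B)$, and let $x_1,\dots,x_l$ be distinct points of $V^{-1}(y)$ near which $\psi=1$. Let $\Lambda$ be the Lipschitz constant of $V$. For small $\rho$ the balls $B(x_i,\rho)$ are disjoint and are mapped into $B(y,\Lambda\rho)$. The integral of $N_\psi$ over this last ball is therefore at least $lc|B_\rho|$. Letting $\rho\to0$, we get
\[
N_\psi(y)\ge lc\Lambda^{-n}.
\]
This bounds the number of points of $V^{-1}(y)$ in any compact subset of $B$, so $V$ is discrete. With $l=1$ it shows that $N_\psi>0$ near $y$, so that $V(\supp\psi)$ is a neighborhood of $y$. Since $\supp\psi$ can be taken arbitrarily close to $x_1$, the map $V$ is open.

Hence the local index of $V$ has constant sign. At a point where $V$ is differentiable and $\det DV\ne0$, the index is the sign of $\det DV$.
\end{proof}

\begin{remark}
Condition \eqref{eq:scalar} is a weak analogue of the horizontal conformality of harmonic morphisms, which are known to be open \cite{Fug}. It also says that $Y=\beta\cof DV$ with $\beta\det DV=h$. In the plane, the equation $\nabla\cdot(\beta\cof DV)=0$ was studied by Tione \cite{Tione} and by Guerra and Tione \cite{GT}, in connection with polyconvex energies.
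\end{remark}

\subsection*{Orientation of approximate solutions}
We now make Proposition~\ref{prop:sign} quantitative. The idea is that a pair which is close to $K$ on a ball has a well defined orientation at the scale of that ball, and this orientation cannot jump as the ball shrinks.

\begin{proposition}\label{prop:orient}
There are $\eps_0,C>0$ with the following property. Let $Z=(DV,Y)$ be admissible on $B_6$, with $\eps=\|\dist(Z,K)\|_{L^2(B_6)}\le\eps_0$. After possibly changing the sign of the first rows of $DV$ and $Y$, there are measurable $t:B_4\to[\mu^{-1},\mu]$ and $R:B_4\to SO(n)$ such that
\begin{equation}\label{eq:oriented}
\|Z-(t^{-1/p}R,\,t^{1-1/p}R)\|_{L^2(B_4)}\le C\eps.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=\max_{k\in K}|k|$, $c_1=\mu^{-|1-2/p|}$ and $c_2=(c_1/\Lambda)^n$. Fix $0\le\chi\in C_0^\infty(B_1)$ with $\int\chi=1$, and put $\chi_\theta=\theta^{-n}\chi(\cdot/\theta)$ for $0<\theta<1$. For $V\in H^1(B_2;\R^n)$ define
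\[
\Phi(V)=\int\chi\,\det D(\chi_\theta*V)\,\d x.
\]
This functional is sequentially continuous for the weak topology of $H^1(B_2)$. Suppose that $|DV|\le\Lambda$, and put $w=\chi_\theta*V-V$, so that $|w|\le\Lambda\theta$ on $B_1$. Since cofactor matrices of gradients are divergence free,
\[
\frac{\d}{\d s}\int\chi\det D(V+sw)\,\d x=-\int w\cdot\big(\cof D(V+sw)\big)\nabla\chi\,\d x,\qquad 0\le s\le1.
\]
The right side is $O(\theta)$. We fix $\theta$ so small that
\begin{equation}\label{eq:moll}
\Big|\Phi(V)-\int\chi\det DV\,\d x\Big|\le c_2/2\qquad\text{whenever }|DV|\le\Lambda.
\end{equation}

We claim that there is $\eta>0$ such that every admissible pair on $B_2$ satisfies
\begin{equation}\label{eq:claim}
\frac1{|B_2|}\int_{B_2}\dist^2(Z,K)\,\d x\le\eta^2\quad\Longrightarrow\quad|\Phi(V)|\ge c_2/4.
\end{equation}
Otherwise there are admissible $Z_l=(DV_l,Y_l)$ with $|\Phi(V_l)|<c_2/4$, and measurable $t_l\in[\mu^{-1},\mu]$, $R_l\in O(n)$, such that
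\[
Z_l-(t_l^{-1/p}R_l,\,t_l^{1-1/p}R_l)\to0\quad\text{in }L^2(B_2).
\]
After subtracting constants and passing to a subsequence, $V_l\to V$ weakly in $H^1$, $Y_l\to Y$ weakly in $L^2$, and $t_l^{1-2/p}\to h\ge c_1$ weakly$^*$ in $L^\infty$. The pair $(DV,Y)$ is admissible and bounded by $\Lambda$. Moreover $Y_lDV_l^T-t_l^{1-2/p}I\to0$ in $L^1$, while $Y_lDV_l^T\to Y\,DV^T$ in distributions by the div-curl lemma. So \eqref{eq:scalar} holds, and $|\det DV|=h^n/|\det Y|\ge c_2$. By Proposition~\ref{prop:sign}, $|\int\chi\det DV|\ge c_2$. Then \eqref{eq:moll} gives $|\Phi(V)|\ge c_2/2$, which contradicts $\Phi(V_l)\to\Phi(V)$. This proves \eqref{eq:claim}.

Now let $Z$ be as in the statement and write $d=\dist(Z,K)$. For $x\in B_4$ and $0<r\le1$, set
\[
\Phi(x,r)=\Phi\big(r^{-1}V(x+r\,\cdot)\big).
\]
This function is continuous in $(x,r)$, and it tends to $\det DV(x)$ as $r\to0$ if $x$ is a Lebesgue point of $DV$. If $\eps_0^2\le\eta^2|B_2|$, then $\Phi(x,1)\ne0$ on $B_4$ by \eqref{eq:claim}. Changing the sign of the first rows preserves $K$ and reverses the sign of $\Phi$. We may thus assume that $\Phi(x,1)>0$ on $B_4$.

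Let $E$ be the set of $x\in B_4$ such that the mean of $d^2$ over $B(x,2r)$ exceeds $\eta^2$ for some $r\le1$. The Hardy--Littlewood maximal inequality gives $|E|\le C\eps^2$. If $x\in B_4\setminus E$, then $|\Phi(x,r)|\ge c_2/4$ for all $r\le1$, and by continuity $\Phi(x,r)\ge c_2/4$. Hence $\det DV>0$ a.e.\ in $B_4\setminus E$.

Choose measurably a point $(t^{-1/p}R,t^{1-1/p}R)$ of $K$ nearest to $Z(x)$. If $\det DV(x)>0$ and $\det R(x)=-1$, the segment from $DV(x)$ to $t^{-1/p}R$ contains a singular matrix, so $d(x)\ge\mu^{-1/p}$. The set of points of $B_4$ where $\det R=-1$ therefore has measure at most $C\eps^2$. Replacing $R$ by $I$ on this set, we obtain \eqref{eq:oriented}.
\end{proof}

\subsection*{Proof of the rigidity estimate}
We use three known results.

\begin{itemize}
\item[(R1)] For $V\in H^1(B_2;\R^n)$ there is $R_0\in SO(n)$ with
\[
\|DV-R_0\|_{L^2(B_2)}\le C\|\dist(DV,SO(n))\|_{L^2(B_2)},
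\]
see \cite{FJM}.
\item[(R2)] Let $\mathcal E=\{\lambda R:\mu^{-1/p}\le\lambda\le\mu^{1/p},\ R\in SO(n)\}$. For $V\in H^1(B_4;\R^n)$ there is a map $\varphi$, M\"obius if $n\ge3$ and holomorphic if $n=2$, with
\[
\|DV-D\varphi\|_{L^2(B_3)}\le C\|\dist(DV,\mathcal E)\|_{L^2(B_4)}.
\]
For $n\ge3$ this is the main theorem of \cite{FZ}. For $n=2$, subtract from $V$ the Cauchy transform of $1_{B_4}\bar\partial V$ and use the $L^2$ boundedness of the Beurling transform.
\item[(R3)] Let $P$ be $L$-John and let $Z,d\in L^2(P)$. If $\inf_c\|Z-c\|_{L^2(B)}\le\|d\|_{L^2(6B)}$ for every ball $B$ with $6B\subset P$, then
\[
\inf_c\|Z-c\|_{L^2(P)}\le C(n,L)\|d\|_{L^2(P)},
\]
where the infima are over constants. This is the local-to-global principle of \cite{IN,Chua} for domains with the Boman chain condition, which John domains satisfy \cite{BKL}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
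It is enough to prove that every admissible pair on $B_6$ satisfies
\begin{equation}\label{eq:interior}
\inf_{k\in K}\|Z-k\|_{L^2(B_1)}\le C\eps,\qquad\eps=\|\dist(Z,K)\|_{L^2(B_6)}.
\end{equation}
Indeed, by scaling and (R3), there is then a constant $c$ with $\|Z-c\|_{L^2(P)}\le C\|\dist(Z,K)\|_{L^2(P)}$. Since $\dist(c,K)\le|Z-c|+\dist(Z,K)$, we can replace $c$ by a nearest point of $K$.

As $K$ is bounded, \eqref{eq:interior} is trivial when $\eps$ is bounded below. So we assume that $\eps$ is small, and take $t,R$ from Proposition~\ref{prop:orient} and $\varphi$ from (R2). The matrix $D\varphi$ is the product of a scalar $\ell\ge0$ and an orthogonal matrix, and
\begin{equation}\label{eq:ell}
\|D\varphi-t^{-1/p}R\|_{L^2(B_3)}+\|\ell-t^{-1/p}\|_{L^2(B_3)}\le C\eps.
\end{equation}

We first show that
\begin{equation}\label{eq:phibounds}
C^{-1}\le\ell\le C,\qquad|D^2\varphi|\le C\qquad\text{in }B_2.
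\end{equation}
If $n=2$, the upper bounds follow from \eqref{eq:ell} and the Cauchy estimates. Then $\ell=|\varphi'|$ is uniformly Lipschitz in $B_2$ and is close in measure to a function bounded below by $\mu^{-1/p}$. This gives the lower bound for small $\eps$. If $n\ge3$, then $1/\ell$ is a polynomial of degree at most two. By \eqref{eq:ell} it is at most $2\mu^{1/p}$ on half of the measure of $B_3$. So it is uniformly bounded in $B_3$, together with its gradient. It is also close in measure to $t^{1/p}\ge\mu^{-1/p}$, and hence bounded below in $B_2$ for small $\eps$. Finally, differentiating $D\varphi^TD\varphi=\ell^2I$ gives $|D^2\varphi|\le C|\nabla\ell|$. This proves \eqref{eq:phibounds}.

Put $Q=\ell^{n-2}D\varphi=\pm\cof D\varphi$ and $g=\ell^{2-n-p}$, so that $gQ=\ell^{-p}D\varphi$. By \eqref{eq:oriented}, \eqref{eq:ell} and \eqref{eq:phibounds},
\[
\|t-\ell^{-p}\|_{L^2(B_2)}+\|Y-gQ\|_{L^2(B_2)}\le C\eps.
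\]
Both $Y$ and $Q$ have divergence free rows. Hence, for $\xi\in H_0^1(B_2;\R^n)$,
\[
\int_{B_2}g\,\nabla\cdot(Q^T\xi)\,\d x=\int_{B_2}(gQ-Y):D\xi\,\d x\le C\eps\|\xi\|_{H^1(B_2)}.
\]
Let $\bar g$ be the mean of $g$ on $B_2$. There is $\zeta\in H_0^1(B_2;\R^n)$ with $\nabla\cdot\zeta=g-\bar g$ and $\|\zeta\|_{H^1}\le C\|g-\bar g\|_{L^2}$. We take $\xi=(Q^T)^{-1}\zeta$, which satisfies the same bound by \eqref{eq:phibounds}, and obtain $\|g-\bar g\|_{L^2(B_2)}\le C\eps$.

Since $n+p-2>0$, we have $\ell^{-p}=g^{p/(n+p-2)}$. It follows that $\|t-t_0\|_{L^2(B_2)}\le C\eps$, where $t_0\in[\mu^{-1},\mu]$ is the mean of $t$ on $B_2$. Now (R1), applied to $t_0^{1/p}V$, gives $R_0\in SO(n)$ with $\|R-R_0\|_{L^2(B_2)}\le C\eps$. Together with \eqref{eq:oriented}, this proves \eqref{eq:interior} with $k=(t_0^{-1/p}R_0,t_0^{1-1/p}R_0)$.
\end{proof}

\section{Stability estimates}

For $\sigma\in\A$ we write
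\[
J=\sigma DU,\qquad S=\sigma^{1/p}DU,
\]
and $J_0,S_0$ for the same quantities associated with $\sigma_0$. The rows of $J$ are divergence free, and the components of $G(\sigma)$ are $|S^Ta|$, $a\in\mathcal I$. We divide the proof of Theorem~\ref{thm:main} into several lemmas. The first two are algebraic.

\begin{lemma}\label{lem:data}
Let $1\le q\le2$, and let $A$ be an $m\times n$ matrix of rank $n$ with singular values in $[\kappa^{-1},\kappa]$. There is $C=C(m,n,\kappa)$ such that every $m\times n$ matrix $S$ satisfies
\[
\dist\big(S,A\,O(n)\big)\le C\max_{a\in\mathcal I}\big|\,|S^Ta|^q-|A^Ta|^q\big|.
\]
\end{lemma}

\begin{proof}
We first show that the left side is at most $C\delta$, where $\delta=|SS^T-AA^T|$. Multiplying $S$ and $A$ on the left by a matrix with bounded norm and bounded inverse, we may assume that $A=\binom I0$. Write $S=\binom{S_1}{S_2}$. Then $S_1S_1^T-I$, $S_2S_1^T$ and $S_2S_2^T$ are bounded by $\delta$. The polar decomposition gives $\dist(S_1,O(n))\le\delta$. If $\delta\le1/2$, then $S_1^{-1}$ is bounded and $|S_2|\le C\delta$. If $\delta>1/2$, then $|S_2|\le C\delta^{1/2}\le C\delta$.

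By polarization, $\delta\le C\max_a||S^Ta|^2-|A^Ta|^2|$. Since $s\mapsto s^{2/q}$ is Lipschitz on bounded intervals, this proves the lemma when all rows of $S$ have length at most $2\kappa$. Otherwise, let $s=|S^Te_i|>2\kappa\ge2$ be the length of the longest row. Then $s^q-|A^Te_i|^q\ge s^q/2\ge s/2$, while the left side is at most $|S|+|A|\le Cs$.
\end{proof}

We write the elements of $K$ as $k=(k_1,k_2)$, and put $\one=(I,I)$.

\begin{lemma}\label{lem:alg}
Let $\nu$ be a unit vector, $\Pi=I-\nu\nu^T$ and $\Theta=I-2\nu\nu^T$. For all $k\in K$,
\begin{align}
\min\big(|k-\one|,\,|k-(\Theta,\Theta)|\big)&\le C|(k_1-I)\Pi|,\label{eq:alg1}\\
|k-\one|&\le C\big(|(k_1-I)\Pi|+|(k_2-I)\nu|\big).\label{eq:alg2}
\end{align}
\end{lemma}

\begin{proof}
Let $k=(t^{-1/p}R,t^{1-1/p}R)$ and $\beta=|(k_1-I)\Pi|$. For a unit vector $\tau\perp\nu$ we have $|k_1\tau|=t^{-1/p}$, so $|t-1|\le C\beta$. Hence $|k-(R,R)|+|(R-I)\Pi|\le C\beta$. Also $|R\nu\cdot\tau|=|R\nu\cdot(\tau-R\tau)|\le C\beta$ for all such $\tau$, so $R\nu$ is within $C\beta$ of $\nu$ or of $-\nu$. This gives \eqref{eq:alg1}. In the first case \eqref{eq:alg2} is clear. In the second, $2\le|(k_2-I)\nu|+C\beta$, and \eqref{eq:alg2} holds because $K$ is bounded.
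\end{proof}

From now until the end of the proof of Theorem~\ref{thm:main}, $\Omega_*$ is a regular region, $\mu=M^2$, and constants depend only on the quantities listed in that theorem. Subtracting a constant vector from $f$, we may assume that $|U_0|\le C$ in $\Omega_*$. Fix $\sigma\in\A$ and put
\[
W=U-U_0\in H_0^1(\Omega;\R^m),\qquad d(x)=\dist\big(S(x),S_0(x)O(n)\big).
\]
Choose a measurable $R(x)\in O(n)$ with $|S-S_0R|=d$. Let $t=\sigma/\sigma_0$, and define the $K$-valued function
\[
k(x)=\big(t^{-1/p}R,\ t^{1-1/p}R\big).
\]
Then, pointwise in $\Omega_*$,
\begin{equation}\label{eq:pointwise}
DW=DU_0\,(k_1-I)+O(d),\qquad J-J_0=J_0\,(k_2-I)+O(d).
\end{equation}
Our aim is to bound $k-\one$ by $d$ in $L^2(\Omega_*)$.

Since the $\Omega_j$ are Lipschitz, there is $L$ such that for all small $r$, all $j$ and all $x\in\overline\Omega_j$, we can choose an $L$-John domain $P$ with
\[
\Omega_j\cap B(x,r)\subset P\subset\Omega_j\cap B(x,Lr).
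\]
We take $B(x,r)$ if this ball lies in $\Omega_j$. Otherwise we take the part of $\Omega_j$ in a coordinate cylinder, of size comparable to $r$, around a nearest boundary point. We call $P$ the \emph{patch of $\Omega_j$ at $x$}. Its measure is comparable to $r^n$, and we use the averaged norm
\[
\langle w\rangle_P=|P|^{-1/2}\|w\|_{L^2(P)}.
\]
Let $\omega=\omega(r)\ge r$ bound the oscillation of $DU_0$ and $J_0$ on every patch, with $\omega(r)\to0$ as $r\to0$. In the next three lemmas, $r$ is smaller than a constant, and $C$ does not depend on $r$ or on $\sigma$.

\begin{lemma}\label{lem:local}
Let $P$ be the patch of $\Omega_j$ at $x$, and let $A=DU_0(x)$, $s=\sigma_0(x)$ be the limits from $\Omega_j$. There is a constant $k^P\in K$ such that
\begin{equation}\label{eq:local}
\langle k-k^P\rangle_P+\langle DW-X^P\rangle_P+\langle J-J_0-Y^P\rangle_P\le C\eps_P,
\end{equation}
where
\[
X^P=A(k_1^P-I),\quad Y^P=sA(k_2^P-I),\quad b_P=|k^P-\one|,\quad\eps_P=\omega b_P+\langle d\rangle_P.
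\]
\end{lemma}

\begin{proof}
Let $A^\dagger=(A^TA)^{-1}A^T$, so that $A^\dagger A=I$. The pair
\[
Z=\big(I+A^\dagger DW,\ I+s^{-1}A^\dagger(J-J_0)\big)
\]
is admissible on $P$. By \eqref{eq:pointwise}, $|Z-k|\le C(\omega|k-\one|+d)$ in $P$. Theorem~\ref{thm:rigidity} gives $k^P\in K$ with $\langle Z-k^P\rangle_P\le C\langle Z-k\rangle_P$. Hence
\[
\langle k-k^P\rangle_P\le C\omega\big(\langle k-k^P\rangle_P+b_P\big)+C\langle d\rangle_P.
\]
For small $r$ the first term on the right is absorbed, so $\langle k-k^P\rangle_P\le C\eps_P$. The other two bounds follow from this and \eqref{eq:pointwise}.
\end{proof}

It matters here that the error made by freezing the coefficients is $\omega b_P$ and not $\omega$. This allows us to pass a linear estimate from one patch to the next.

\begin{lemma}\label{lem:prop}
Suppose that either
\begin{itemize}
\item[(i)] $P,P'$ are patches of the same $\Omega_j$ at points $x,x'$ with $|x-x'|<r/2$; or
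\item[(ii)] $P,P'$ are the patches of $\Omega_i,\Omega_j$ at a point $x$ where they are adjacent, taken from a fixed finite set of such points.
\end{itemize}
Then $b_P\le C\big(b_{P'}+\langle d\rangle_P+\langle d\rangle_{P'}\big)$.
\end{lemma}

\begin{proof}
It suffices to show that $b_P\le C(b_{P'}+\eps_P+\eps_{P'})$, since the term $C\omega b_P$ can be absorbed. In case (i), $P\cap P'$ contains $\Omega_j\cap B(x,r/2)$, whose measure is at least $r^n/C$. So \eqref{eq:local} gives $|k^P-k^{P'}|\le C(\eps_P+\eps_{P'})$.

In case (ii), choose $\phi\in C_0^\infty(B(x,r))$ with $0\le\phi\le1$, $\phi=1$ on $B(x,r/2)$ and $|\nabla\phi|\le C/r$. Put
\[
v=\int_{\Omega_i}\nabla\phi=-\int_{\Omega_j}\nabla\phi,\qquad\nu=v/|v|.
\]
If the interface is the graph $y_n=\gamma(y')$, the last component of $v$ is $\pm\int\phi(y',\gamma(y'))\,\d y'$. Hence $|v|\ge r^{n-1}/C$. For every unit vector $\tau\perp\nu$, integration by parts gives
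\begin{equation}\label{eq:transmission}
\int\big(\partial_\tau W\,\partial_\nu\phi-\partial_\nu W\,\partial_\tau\phi\big)=0,
\qquad\int(J-J_0)\nabla\phi=0.
\end{equation}
In these integrals we replace $(DW,J-J_0)$ by $(X^P,Y^P)$ in $\Omega_i$ and by $(X^{P'},Y^{P'})$ in $\Omega_j$. By \eqref{eq:local}, the error is at most $Cr^{n-1}(\eps_P+\eps_{P'})$. The integrals become $|v|(X^P-X^{P'})\tau$ and $|v|(Y^P-Y^{P'})\nu$. Since $|X^{P'}|+|Y^{P'}|\le Cb_{P'}$ and $A$ has a bounded left inverse, we get
\[
|(k_1^P-I)\Pi|+|(k_2^P-I)\nu|\le C(b_{P'}+\eps_P+\eps_{P'}).
\]
We conclude by \eqref{eq:alg2}.
\end{proof}

On $\bo$ we know the voltages but not the currents. Locally this leaves the possibility that the field is reflected in the tangent plane. We exclude it by a global energy identity. Note that, by (b) and compactness, for small $r$ each $x\in\bo$ has a patch containing $\Omega\cap B(x,r)$.

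\begin{lemma}\label{lem:boundary}
Suppose that $\langle d\rangle_P\le\omega$ for all patches $P$. Then there is a patch $P$, at a point of $\bo$, with $b_P\le C\langle d\rangle_P$.
\end{lemma}

\begin{proof}
Let $x\in\bo$, let $P$ be its patch, and take $\phi$ as in the previous proof. Put $v=\int_\Omega\nabla\phi$ and $\nu=v/|v|$. By the divergence theorem, $|v|\ge r^{n-1}/C$, and $\nu$ differs from the outer unit normal at $x$ by $O(r)$. The first identity in \eqref{eq:transmission} holds for the extension of $W$ by zero. Arguing as before, we get $|(k_1^P-I)\Pi|\le C\eps_P$. By \eqref{eq:alg1}, either
\[
b_P\le C\eps_P\qquad\text{or}\qquad|k^P-(\Theta,\Theta)|\le C\eps_P.
\]
If the first alternative holds for some $x$, we absorb $C\omega b_P$ and the lemma follows.

Suppose that the second one holds for every $x\in\bo$. Since $b_P$ is bounded, $\eps_P\le C\omega$, and \eqref{eq:local} gives
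\[
\big\langle J+J_0-sA(I+\Theta)\big\rangle_P\le C\omega.
\]
Let $\rho$ be the distance to $\bo$. We have $(I+\Theta)\nu=0$, and $|\nabla\rho+\nu|\le Cr$ in $\Omega\cap B(x,r)$. Therefore
\begin{equation}\label{eq:reflected}
\int_{\Omega\cap B(x,r)}|J+J_0|\le Cr^n,\qquad
\int_{\Omega\cap B(x,r)}|(J+J_0)\nabla\rho|\le C\omega r^n.
\end{equation}
Let $\psi=\max(1-2\rho/r,0)$. Its support is covered by at most $Cr^{1-n}$ balls $B(x,r)$ with $x\in\bo$. Both $U-\psi U_0$ and $U_0-\psi U_0$ vanish on $\bo$. Using \eqref{eq:bvp} and then \eqref{eq:reflected}, we find
\begin{align*}
\int_\Omega\big(\sigma|DU|^2+\sigma_0|DU_0|^2\big)
&=\int_\Omega(J+J_0):D(\psi U_0)\\
&=\int_\Omega\psi\,(J+J_0):DU_0+\int_\Omega U_0\cdot(J+J_0)\nabla\psi
\le C(r+\omega).
\end{align*}
By (a), the left side is bounded below by a positive constant. This is a contradiction for small $r$.
\end{proof}

We can now prove the main result.

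\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose one point of adjacency for each adjacent pair of domains. Fix $r$ so small that Lemmas \ref{lem:local}--\ref{lem:boundary} apply. From now on constants may depend on $r$. We claim that
\begin{equation}\label{eq:k}
\|k-\one\|_{L^2(\Omega_*)}\le C\|d\|_{L^2(\Omega_*)}.
\end{equation}
Every patch satisfies $\langle d\rangle_P\le C\|d\|_{L^2(\Omega_*)}$. If $\langle d\rangle_P>\omega$ for some patch, then $\|d\|_{L^2(\Omega_*)}$ is bounded below, and \eqref{eq:k} holds because $K$ is bounded.

Otherwise, Lemma~\ref{lem:boundary} gives one patch with $b_P\le C\|d\|_{L^2(\Omega_*)}$. The sets $\overline\Omega_j$ are compact and connected. By (c), any patch can therefore be reached from this one in a bounded number of steps of the two kinds in Lemma~\ref{lem:prop}. So $b_P\le C\|d\|_{L^2(\Omega_*)}$ for all patches. We cover $\Omega_*$ by finitely many of them and use \eqref{eq:local} to obtain \eqref{eq:k}.

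Since the operator norm of $k_1$ is $(\sigma/\sigma_0)^{-1/p}$, we have $|\sigma-\sigma_0|\le C|k-\one|$. By \eqref{eq:pointwise}, $|DW|\le C(|k-\one|+d)$. Lemma~\ref{lem:data} with $A=S_0(x)$ and $q=1$ gives $d\le C|G(\sigma)-G(\sigma_0)|$. Hence \eqref{eq:k} implies \eqref{eq:main}. If $1\le p\le2$, the same lemma with $q=p$ gives $d\le C|F(\sigma)-F(\sigma_0)|$, and the estimate with $F$ follows.

Finally, \eqref{eq:bvp} gives $\int_\Omega\sigma|DW|^2=\int_\Omega(\sigma_0-\sigma)DU_0:DW$. Also $|G(\sigma)-G(\sigma_0)|\le C|S-S_0|$. Thus, for any two conductivities in $\A$,
\begin{equation}\label{eq:forward}
\|G(\sigma)-G(\sigma_0)\|_{L^2(\Omega)}\le C\|(\sigma-\sigma_0)DU_0\|_{L^2(\Omega)}.
\end{equation}
If $|\Omega\setminus\Omega_*|=0$, then $DU_0$ is bounded in $\Omega$, and we get \eqref{eq:twosided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $x\in\Omega$ be a point where $A=S_0(x)$ has rank $n$ and which is a Lebesgue point of $G(\sigma_0)$ in the $L^2$ sense. Almost every point has these properties. Let $B=B(x,r)\subset\Omega$ and $\sigma\in\A$. The pair $(A^\dagger DU,A^\dagger J)$ is admissible on $B$. By Lemma~\ref{lem:data}, it differs pointwise by at most $C_x|G(\sigma)-G(\sigma_0)(x)|$ from $(\sigma^{-1/p}R,\sigma^{1-1/p}R)$, for some measurable $R\in O(n)$. Theorem~\ref{thm:rigidity} with $\mu=M$ gives
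\[
\min_{M^{-1}\le s\le M}\|\sigma-s\|_{L^2(B)}\le C_x\|G(\sigma)-G(\sigma_0)(x)\|_{L^2(B)},
\]
with $C_x$ independent of $r$ and $\sigma$. Given $\delta>0$, it follows that for all sufficiently small $r$
\[
\limsup_{l\to\infty}\ \min_{M^{-1}\le s\le M}\|\sigma_l-s\|_{L^2(B)}<\delta|B|^{1/2}.
\]
By the Vitali covering theorem, finitely many disjoint balls with this property cover $\Omega$ up to a set of measure $\delta^2$. Consider the functions which are constant on each of these balls, with values in $[M^{-1},M]$, and vanish elsewhere. They form a compact subset of $L^2(\Omega)$, and $\sigma_l$ is within $C\delta$ of it for large $l$. Since $\delta$ is arbitrary, $(\sigma_l)$ is relatively compact.

If a subsequence converges to $\sigma$, we apply \eqref{eq:forward} to the pairs $\sigma_l,\sigma$. By dominated convergence, $G(\sigma_l)\to G(\sigma)$ along this subsequence. Hence $G(\sigma)=G(\sigma_0)$.
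\end{proof}

\appendix

\section{Existence of regular regions}\label{app}

Using the Runge approximation to enforce rank conditions is standard in hybrid imaging; see \cite{BU,AC}, and \cite{CD} for piecewise regular coefficients. We include the version needed here, which holds up to the interfaces and the boundary.

\begin{proposition}
Let $\Sigma\subset\Omega$ be a compact smooth embedded hypersurface without boundary, possibly empty or disconnected. Let $\Omega_1,\dots,\Omega_N$ be the components of $\Omega\setminus\Sigma$, and let $\sigma_0\in\A$ be Lipschitz on each of them. There is a finite family $f$ of voltages for which $\Omega\setminus\Sigma$ is a regular region.
\end{proposition}

\begin{proof}
Conditions (b) and (c) are clear. Extend $\sigma_0$ to a ball $\Omega'\supset\overline\Omega$, with the same bounds, so that it is Lipschitz across $\bo$ and outside $\Omega$. By a solution we mean an $H^1$ solution of $\nabla\cdot\sigma_0\nabla u=0$. We use the interior estimate for piecewise H\"older coefficients \cite{LN}: the gradient of a solution in a ball is H\"older continuous up to $\Sigma$ from each side, and its norm on a smaller ball is bounded by the $L^2$ norm of the solution. The constant stays bounded under the blow-ups below.

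Fix $j$ and $x\in\overline\Omega_j$. As $r\to0$, the coefficient $\sigma_0(x+r\,\cdot)$ converges a.e.\ to a function $\sigma_*$. In suitable orthonormal coordinates, $\sigma_*$ is constant on each of the half-spaces $\pm y_n>0$. The equation with coefficient $\sigma_*$ has the solutions $y_1,\dots,y_{n-1}$ and $y_n/\sigma_*$. Solve the equation with coefficient $\sigma_0(x+r\,\cdot)$ in $B_1$, with the boundary values of these $n$ functions. The solutions converge to them in $H^1(B_1)$. By the uniform H\"older bound, their gradients at $0$, taken from the side of $\Omega_j$, converge as well. So in a small ball $B\Subset\Omega'$ centered at $x$ there are $n$ solutions whose gradients at $x$, taken from $\Omega_j$, are independent.

Next, solutions in $\Omega'$ are dense in $L^2(B)$ among solutions in $B$. Indeed, let $g\in L^2(B)$ be orthogonal to all of them, and let $z\in H_0^1(\Omega')$ solve $\nabla\cdot\sigma_0\nabla z=1_Bg$. Then $z$ has zero Cauchy data on $\partial\Omega'$. Unique continuation holds where the coefficient is Lipschitz. It also holds across $\Sigma$: if $z$ vanishes on one side, we may replace the coefficient there by a Lipschitz extension from the other side. Hence $z=0$ in $\Omega'\setminus\overline B$. Thus $z\in H_0^1(B)$, and $g$ is orthogonal to every solution in $B$.

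By this density and the interior estimate, there are $n$ solutions in $\Omega'$ whose gradients, taken from $\Omega_j$, are independent at $x$. They remain independent in a neighborhood of $x$ in $\overline\Omega_j$. We cover each $\overline\Omega_j$ by finitely many such neighborhoods, and let $f$ consist of the traces on $\bo$ of all the corresponding solutions. Then (a) holds.
\end{proof}

\end{document}
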